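\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\eps{{\varepsilon}}
\def\reals{\mathbb{R}}
\def\RmII{{I\!\!I}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\hc{{\hat c}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\fm{\mathfrak{m}}
\def\tf{{\tilde f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A criterion for infinite measure mixing]
{A necessary and sufficient condition for mixing of infinite measure suspensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

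A semiflow preserving an infinite measure is mixing in the sense of Krickeberg \cite{Kr} if
the correlations of regular sets, multiplied by a factor depending only on time, converge to the
product of the measures of the sets. Consider a suspension whose roof function $\tau$ has a regularly
varying tail of index $-\alpha$, $0<\alpha<1$. Then mixing is the dynamical counterpart of the strong
renewal theorem. For independent random variables that theorem always holds if $\alpha>\frac12$
(\cite{GL, Er}). If $\alpha\le\frac12$, Doney's bound
\begin{equation}\label{Doney}
\mu(n\le \tau<n+1)\le \frac{C\,\mu(\tau>n)}{n}
\end{equation}
is sufficient (\cite{Do}), and a necessary and sufficient condition was found by Caravenna and
Doney \cite{CD}.

Less is known for dynamical systems. Melbourne and Terhesiu treated $\alpha>\frac12$ for maps
\cite{MT1} and for flows \cite{MT2}, with no Markov assumption. For $\alpha\le\frac12$ they obtained
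convergence outside a set of times of density zero. Mixing for $\alpha\le\frac12$ has been proved
under bounds of the type \eqref{Doney} by Gou\"ezel \cite{Go} in discrete time, by Dolgopyat and
N\'andori \cite[Theorem 5.1]{DN} for flows over the Liverani--Saussol--Vaienti map, and by
Terhesiu \cite{Te} for $\mathbb Z$-extensions of Gibbs--Markov semiflows. The abstract result
\cite[Theorem 2.6]{DN} deduces mixing from a local limit theorem and a local large deviation
bound, which is assumed for all Birkhoff sums of $\tau$. It is suggested in \cite{Te} that
\eqref{Doney} might be relaxed in the light of \cite{CD}.

In this paper we remove the large deviation assumption and obtain three results.
\begin{itemize}
\item Assuming a conditional local limit theorem, anticoncentration, and quasi-independence for a
single step, the flow is mixing \emph{if and only if} the law of $\tau$ satisfies the
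Caravenna--Doney condition (Theorem \ref{ThMain}). This covers uniformly H\"older roofs over
Gibbs--Markov maps and over non-Markov expanding interval maps, in continuous and in discrete time
(Theorems \ref{ThExp} and \ref{ThDiscrete}).
\item If only $\log\tau$ is uniformly H\"older, the analogy with independent variables breaks down.
In this class \eqref{Doney} guarantees mixing exactly when $\alpha>\frac{\sqrt3-1}{2}$
(Theorem \ref{ThThreshold}).
\item Flows with irrational H\"older roofs over non-Markov intermittent maps such as
$x+cx^{1+r}\bmod 1$ are mixing for every $r>1$ (Theorem \ref{ThInt}). Previously one needed either a
Markov map \cite{DN}, or $r<2$ and a roof of bounded variation \cite[Example 1.1]{MT2}.
\end{itemize}

As in \cite{GL, DN}, we split the renewal sum according to the number of returns to the base, and the
difficulty lies in the orbits with few returns. The main new ingredient is Lemma \ref{LmStep}.
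It bounds the renewal measure of windows of all sizes simultaneously, and leads from a trivial estimate
to the optimal one in finitely many steps. The order of the increments is never changed, so
exchangeability is not needed.

Section \ref{ScAbs} contains the abstract criterion. In Section \ref{ScTools} we check the local limit
hypotheses for expanding maps. Flows over these maps are studied in Section \ref{ScExp}, and
intermittent flows in Section \ref{ScInt}.

\section{Abstract setting}\label{ScAbs}

\subsection{Results.}
Let $f$ be a map of a metric space $X$ preserving a Borel probability measure $\mu$. Throughout the
paper the roof function $\tau$ satisfies
\begin{equation}\label{Tail}
\inf\tau>0,\qquad \mu(\tau>t)\sim \frac{\cL(t)}{t^\alpha},\qquad 0<\alpha<1,
\end{equation}
with $\cL$ slowly varying. Fix an increasing homeomorphism $\cN$ of $[0,\infty)$ with $\cN(1)=1$ and
$\cN(t)\sim t^\alpha/\cL(t)$, and let $\cR$ be its inverse. Thus $\cR(k)$ is the typical size of
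$\tau_k=\sum_{j<k}\tau\circ f^j$. Karamata's theorem and Potter's bounds \cite[\S1.5]{BGT} will often
be used without comment. Inequalities between functions hold almost everywhere.

Let $g_t$ be the suspension semiflow on $\Omega=\{(x,s):0\le s<\tau(x)\}$, with invariant measure
$d\nu=d\mu\,ds$. We call $g_t$ \emph{mixing} if
\begin{equation}\label{Mix}
\lim_{t\to\infty}\frac{t}{\cN(t)}\,\nu(\cA\cap g_{-t}\cB)=\hc\,\nu(\cA)\nu(\cB),
\qquad \hc=\frac{\sin\pi\alpha}{\pi},
\end{equation}
for every $\cA=A\times[a_1,a_2]\subset\Omega$ with $\mu(\partial A)=0$ and every measurable
$\cB\subset\Omega$ on which the coordinate $s$ is bounded.

The transfer operator $P$ is defined by $\mu(\psi\,P\varphi)=\mu(\varphi\cdot\psi\circ f)$. It satisfies
\begin{equation}\label{Transfer}
P^{l+j}(\varphi\cdot\psi\circ f^l)=P^j(\psi\,P^l\varphi).
\end{equation}
We make two assumptions, which are conditional versions of estimates used in \cite{DN}. The first one
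is the anticoncentration inequality
\begin{equation}\label{AC}
\big\|P^k 1_{\tau_k\in[t,t+1]}\big\|_\infty\le \frac{C}{\cR(k)}\qquad (k\ge1,\ t\in\reals).
\end{equation}
The second one is a local limit theorem averaged over $k$. Let $\rho$ be the stable density with Laplace
transform $\exp(-\Gamma(1-\alpha)s^\alpha)$. We assume that for all bounded Lipschitz $v$, all
$\phi\in C_c(\reals)$ and all $\chi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{LLT}
\frac{t}{\cN(t)}\sum_k\chi\Big(\frac{k}{\cN(t)}\Big)P^k\big(v\,\phi(\tau_k-t)\big)\to
\mu(v)\int_\reals\phi\,\int_0^\infty\chi(y)\,y^{-1/\alpha}\rho(y^{-1/\alpha})\,dy
\end{equation}
in $L^\infty(\mu)$ as $t\to\infty$. Because of the averaging, the aperiodic and the periodic irrational
roofs of \cite{DN} need not be distinguished.

For integers $n$ put
$$p(n)=\mu(\lfloor\tau\rfloor=n),\qquad q(n)=\big\|P1_{\lfloor\tau\rfloor=n}\big\|_\infty .$$
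So $q(n)$ is the best bound for the conditional probability of $\lfloor\tau(x)\rfloor=n$ given $fx$.
For independent variables $q=p$.

\begin{defn}
For a nonnegative sequence $a$ let
$$\Delta_a(\delta,n)=\frac{n}{\cN(n)}\sum_{1\le z\le\delta n}a(n-z)\,\frac{\cN(z)^2}{z}.$$
We say that $a$ satisfies the \emph{Caravenna--Doney condition} (CD) if
$$\lim_{\delta\to0}\limsup_{n\to\infty}\Delta_a(\delta,n)=0.$$
\end{defn}

For $a=p$ this is the condition of \cite{CD}, written on the integer grid. It follows from \eqref{Tail}
if $\alpha>\frac12$. For any $\alpha$, the bound $a(n)\le C/(n\cN(n))$ gives
$\limsup_n\Delta_a(\delta,n)\le C\delta^{2\alpha}$, and hence (CD).

\begin{theorem}\label{ThMain}
Assume \eqref{AC} and \eqref{LLT}.

{\rm(a)} If $q$ satisfies {\rm(CD)} and
\begin{equation}\label{qTail}
\sum_{s\ge n}q(s)\le \frac{C}{\cN(n+1)}\qquad(n\ge0),
\end{equation}
then $g_t$ is mixing.

{\rm(b)} Suppose that for some integer $K$ and all $n$
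\begin{equation}\label{QI}
q(n)\le K\sum_{|j|\le K}p(n+j).
\end{equation}
Then $g_t$ is mixing if and only if $p$ satisfies {\rm(CD)}. If {\rm(CD)} fails, then the limit in
\eqref{Mix} does not exist for $\cA=\cB=X\times[0,a]$, $0<a<\inf\tau$.
\end{theorem}

\begin{remark}
Already for $k=1$, the large deviation assumption of \cite[Theorem 2.6]{DN} forces
$p(n)=O(n^{\alpha-1-c})$ for some $c>0$. Let $\alpha<\frac12$, and modify a law satisfying \eqref{Doney}
by placing atoms of mass $\cN(n)/(n\log n)$ along a sufficiently sparse sequence of integers $n$.
The new law satisfies \eqref{Tail} and (CD), but neither that assumption nor \eqref{Doney}.
Theorem \ref{ThThreshold}(b) shows that \eqref{QI} cannot be dropped from part (b).
\end{remark}

\subsection{Proofs.}
The orbits with few returns are negligible if
\begin{equation}\label{Neg}
\lim_{\delta\to0}\limsup_{t\to\infty}\frac{t}{\cN(t)}\sum_{k\le\delta\cN(t)}\mu(\tau_k\in[t,t+1])=0.
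\end{equation}
By covering, it makes no difference if the window has another fixed length, or if $t$ runs over the
integers. The following reduction goes back to \cite{GL}.

\begin{lemma}\label{LmRed}
Assume \eqref{AC} and \eqref{LLT}. Then \eqref{Neg} implies mixing. Conversely, if the limit in
\eqref{Mix} exists for $\cA=\cB=X\times[0,a]$ with some $0<a<\inf\tau$, then \eqref{Neg} holds.
\end{lemma}

\begin{proof}
By \eqref{AC}, the terms with $k/\cN(t)$ between $y_1>0$ and $y_2\le\infty$ contribute at most
$C\int_{y_1}^{y_2}y^{-1/\alpha}dy+o(1)$ to the left side of \eqref{LLT}, for any $|\chi|\le1$.
Hence \eqref{LLT} holds for $\chi=1_{(\delta,\infty)}$. Approximating from above and below, we may also
take $v=1_A$ and $\phi=1_{[a_1,a_2]}$. As $\delta\to0$,
$$\hc_\delta:=\int_\delta^\infty y^{-1/\alpha}\rho(y^{-1/\alpha})\,dy\to
\alpha\int_0^\infty\frac{\rho(z)}{z^\alpha}\,dz
=\frac{\alpha}{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-\Gamma(1-\alpha)s^\alpha}ds=\hc .$$
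By the definition of the suspension,
$$\nu(\cA\cap g_{-t}\cB)=\int_\cB\sum_{k\ge0}P^k\big(1_A1_{[a_1,a_2]}(\tau_k-t+s)\big)(x)\,d\nu(x,s).$$
Therefore
$$\frac{t}{\cN(t)}\,\nu(\cA\cap g_{-t}\cB)=\hc_\delta\,\nu(\cA)\nu(\cB)+e(\delta,t)+o(1),$$
where $e(\delta,t)$ is the contribution of $k\le\delta\cN(t)$. If \eqref{Neg} holds, then
$\lim_\delta\limsup_t e(\delta,t)=0$, and we get \eqref{Mix}.

For $\cA=\cB=X\times[0,a]$ we have
$$e(\delta,t)=\frac{t}{\cN(t)}\sum_{k\le\delta\cN(t)}\mu\big((a-|\tau_k-t|)_+\big).$$
Each summand has integral $a^2$ in $t$, so the average of $e(\delta,\cdot)$ over $[t,2t]$ is at most
$C\delta+o(1)$. If the limit in \eqref{Mix} exists, then $\lim_t e(\delta,t)$ exists too, and it must be
at most $C\delta$. This gives \eqref{Neg}.
\end{proof}

For an interval $J$ define the functions
$$T(J)=\sum_{k\ge0}P^k1_{\tau_k\in J},\qquad T_M(J)=\sum_{0\le k\le M}P^k1_{\tau_k\in J}.$$

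\begin{proposition}\label{PrSuff}
If \eqref{AC} and \eqref{qTail} hold and $q$ satisfies {\rm(CD)}, then
$$\lim_{\delta\to0}\limsup_{n\to\infty}\frac{n}{\cN(n)}\big\|T_{\delta\cN(n)}([n-1,n])\big\|_\infty=0.$$
In particular \eqref{Neg} holds.
\end{proposition}

This proposition does not use \eqref{LLT}. So it can also be combined with the local limit theorem in
the form assumed in \cite{DN}, where the large deviation bound serves only to prove \eqref{Neg}.

For $\gamma\in[0,1]$ and integers $n\ge0$, $w\ge1$ put
$$\omega_\gamma(n,w)=\cN(n+w)\Big(\frac{w}{n+w}\Big)^\gamma .$$
Let $(H_\gamma)$ be the statement that $\|T([n-w,n])\|_\infty\le C\omega_\gamma(n,w)$ for all such $n$
and $w$.

\begin{lemma}\label{LmStep}
Under the assumptions of Proposition \ref{PrSuff}, suppose that $(H_\gamma)$ holds, and let
$\gamma\le\gamma'\le\min(1,\gamma+\frac\alpha2)$. For each $\eps>0$ there are $\delta,\eta>0$ and $n_0$
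with the following property. If $n\ge n_0$, $1\le w\le\eta n$, and $B$ is a number such that
$$\|T([z-w,z])\|_\infty\le B\,\omega_{\gamma'}(z,w)\quad\text{for all integers } 0\le z<n,$$
then $\|T_{\delta\cN(n)}([n-w,n])\|_\infty\le\eps B\,\omega_{\gamma'}(n,w)$.
\end{lemma}

\begin{proof}
Let $\eta\le\frac18$, $M=\lfloor\delta\cN(n)\rfloor$ and $\omega(z)=\omega_{\gamma'}(z,w)$. Note that
$\omega(z-1)\le2\omega(z)$. The constants $C$ below do not depend on $\delta,\eta,n,w,B$.

We read the orbit backwards from its end until the elapsed time exceeds $n/2$. Put
$$E_j=\{\tau_j\circ f\le n/2<\tau_{j+1}\},\qquad D_j=n-\lfloor\tau_{j+1}\rfloor .$$
If $\tau_k(x)>n/2$, there is exactly one way to write $k=l+j+1$ with $l,j\ge0$ and $f^lx\in E_j$.
If moreover $\tau_k(x)\in[n-w,n]$ and $z=D_j(f^lx)$, then $0\le z<n$ and
$$\tau_l(x)\in[z-w,z]\cup[z-1-w,z-1].$$
Applying \eqref{Transfer} for each $z$ and summing over $l$, we get
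$$T_M([n-w,n])\le3B\sum_{j<M}P^{j+1}\big(1_{E_j}1_{D_j\ge0}\,\omega(D_j)\big)=3B(I+\RmII),$$
where $I$ corresponds to $D_j>\eta n$ and $\RmII$ to $0\le D_j\le\eta n$.

If $\eta n<z<n$, then $\omega(z)\le\omega(n)/\eta$. Also, by the uniqueness just mentioned and
\eqref{qTail},
$$\sum_{j<M}P^{j+1}1_{E_j}=P^M1_{\tau_M>n/2}\le\frac{2M}{n}\|P\min(\tau,n)\|_\infty
\le\frac{2M}{n}\sum_{m<n}\sum_{s\ge m}q(s)\le C\delta .$$
Thus
\begin{equation}\label{EqI}
I\le C\delta\eta^{-1}\omega(n).
\end{equation}

In $\RmII$ we fix the values $y=n-\lfloor\tau\rfloor$ and $z=y-\lfloor\tau_j\circ f\rfloor$.
Then $D_j\in\{z-1,z\}$, so that $0\le z\le\min(y,2\eta n)$ and $y\le 3n/4$. By \eqref{Transfer},
$$P^{j+1}\big(1_{\lfloor\tau\rfloor=n-y}\,1_{\lfloor\tau_j\circ f\rfloor=y-z}\big)\le
q(n-y)\,P^j1_{\lfloor\tau_j\rfloor=y-z}.$$
Summing over $j$ gives
$$\RmII\le2\sum_{0\le y\le3n/4}q(n-y)S(y),\qquad
S(y)=\sum_{0\le z\le\min(y,2\eta n)}\omega(z)\,T([y-z,y-z+1)).$$
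Let $Y=y+w$. Group the terms of $S(y)$ by the condition $W\le z+w<2W$, where $W\in\{w,2w,4w,\dots\}$
and $W\le\min(Y,3\eta n)$. The intervals in one group are disjoint and lie in $[y+1-2W,y+1]$, and
$Y\le y+1+2W\le3Y$. By $(H_\gamma)$, the group contributes at most
$$C\,\cN(W)\Big(\frac wW\Big)^{\gamma'}\cN(Y)\Big(\frac WY\Big)^{\gamma}
\le C\,\cN(Y)^2\Big(\frac wY\Big)^{\gamma'}\Big(\frac WY\Big)^{\alpha/4}.$$
Here we used $\cN(W)\le C\cN(Y)(W/Y)^{3\alpha/4}$ and $\gamma'-\gamma\le\alpha/2$.

Put $m=n+w$. Since $\gamma'\le1$, we have $(w/Y)^{\gamma'}\le(w/m)^{\gamma'}m/Y$. Summing over $W$,
$$S(y)\le C\,\omega(n)\,\frac{m}{\cN(m)}\,\frac{\cN(Y)^2}{Y}\,\min\Big(1,\frac{\eta m}{Y}\Big)^{\alpha/4}.$$
Now $q(n-y)=q(m-Y)$ and $1\le Y\le7m/8$. Splitting the sum at $Y=\sqrt\eta\,m$ we obtain
\begin{equation}\label{EqII}
\RmII\le C\,\omega(n)\big[\Delta_q(\sqrt\eta,m)+\eta^{\alpha/8}\Delta_q(7/8,m)\big].
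\end{equation}
The sequence $\Delta_q(7/8,m)$ is bounded. Indeed, by (CD) there is $\delta_0$ such that
$\Delta_q(\delta_0,m)$ is bounded, and the remaining terms add up to at most
$\delta_0^{-1}\cN(m)\sum_{s\ge m/8}q(s)$, which is bounded by \eqref{qTail}. Hence by \eqref{EqII} and
(CD) we can choose $\eta$, and then $n_0$, so that $\RmII\le\eps\omega(n)/6$. Finally, by \eqref{EqI} we
can choose $\delta$ so that $I\le\eps\omega(n)/6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrSuff}]
By \eqref{AC}, for $n,w\ge1$,
\begin{equation}\label{Bulk}
\big\|(T-T_{\delta\cN(n)})([n-w,n])\big\|_\infty\le\sum_{k>\delta\cN(n)}\frac{Cw}{\cR(k)}
\le C_\delta\,\frac{w\,\cN(n)}{n}.
\end{equation}
Taking $\delta=1$, $w=n$ and using $T_M\le M+1$, we get $T([0,n])\le C\cN(n)$. This proves $(H_0)$.

We claim that $(H_\gamma)$ implies $(H_{\gamma'})$ for $\gamma'=\min(1,\gamma+\frac\alpha2)$.
Take $\delta,\eta,n_0$ from Lemma \ref{LmStep} with $\eps=\frac12$. If $n<n_0$ or $w>\eta n$, then
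$w/(n+w)$ is bounded below, and $(H_0)$ gives $T([n-w,n])\le B_0\,\omega_{\gamma'}(n,w)$ with $B_0$
independent of $n$ and $w$. Let $B=\max(B_0,4C_\delta)$. For fixed $w$ we prove
$T([n-w,n])\le B\omega_{\gamma'}(n,w)$ by induction on $n$. Only the case $n\ge n_0$, $w\le\eta n$
remains, and there the lemma and \eqref{Bulk} give
$$T([n-w,n])\le\Big(\frac B2+2C_\delta\Big)\omega_{\gamma'}(n,w)\le B\,\omega_{\gamma'}(n,w).$$
This proves the claim. After finitely many steps we reach $(H_1)$. Now apply Lemma \ref{LmStep} once more,
with $\gamma=\gamma'=1$, $w=1$ and arbitrary $\eps$.
\end{proof}

For the converse we count the orbits with one long excursion, as is done in \cite{CD} for independent
variables. No lower quasi-independence bound is required.

\begin{proposition}\label{PrNec}
If \eqref{LLT}, \eqref{QI} and \eqref{Neg} hold, then $p$ satisfies {\rm(CD)}.
\end{proposition}

\begin{proof}
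Apply \eqref{LLT} with $v=1$ and with $\phi,\chi\ge0$ supported in $(0,1)$. Since $\rho>0$ on
$(0,\infty)$, there are $c>0$ and $a_0$ such that
\begin{equation}\label{Lower}
T_{\cN(a)}([a,a+1))\ge c\,\cN(a)/a\quad\text{for all integers }a\ge a_0 .
\end{equation}
Let $z_0=2a_0+K+2$, $\kappa\in(0,1)$, $\delta\le\frac14$, and let $n$ be large. For $z_0\le z\le\delta n$ put
$$j_z=\lfloor\kappa\cN(z)\rfloor,\qquad
G_z=\{\lfloor\tau\rfloor=n-z,\ \tau_{j_z}\circ f\le z/2\}.$$
As $\mu(\tau_{j_z}>z/2)\le2j_z\,\mu(\min(\tau,z))/z\le C\kappa$, we have
\begin{equation}\label{Gz}
\mu(G_z)\ge p(n-z)-C\kappa\,q(n-z).
\end{equation}
For $0\le l\le\cN(z)$ and $0\le j\le j_z$ consider the set
$$\{x:\ f^lx\in G_z,\ \lfloor\tau_l(x)\rfloor=n-\lfloor\tau_{j+1}(f^lx)\rfloor\}.$$
On it $\tau_k\in[n,n+2]$, where $k=l+j+1\le3\delta^\alpha\cN(n)$. The sets with the same $k$ are disjoint,
because only one term of $\tau_k$ can be as large as $3n/4$. On $G_z$ we have
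$n-\lfloor\tau_{j+1}\rfloor\in[z/2-1,z]$. So by \eqref{Lower}, for given $z$ and $j$ the measures of these
sets add up to at least $c'\mu(G_z)\cN(z)/z$. Summing over $j$ and $z$,
\begin{equation}\label{OneJump}
\sum_{k\le3\delta^\alpha\cN(n)}\mu(\tau_k\in[n,n+2])\ge
c'\kappa\sum_{z_0\le z\le\delta n}\mu(G_z)\frac{\cN(z)^2}{z}.
\end{equation}

The term $k=1$ of \eqref{Neg} gives $p(n)=o(\cN(n)/n)$, so the terms $z<z_0$ of $\Delta_p(\delta,n)$
tend to zero. By \eqref{Tail}, $p(n)=o(1/\cN(n))$, so extending the sum in $\Delta_p(\delta,n)$ to
$z\le\delta n+K$ changes it by $o(1)$. Therefore \eqref{QI} and \eqref{Gz} show that the right side of
\eqref{OneJump}, multiplied by $n/\cN(n)$, is at least
$$c'\kappa(1-C\kappa)\Delta_p(\delta,n)-o(1),$$
with $c'$ and $C$ independent of $\kappa$ and $\delta$. Fix $\kappa$ with $C\kappa<1$ and use \eqref{Neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
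Part (a) follows from Proposition \ref{PrSuff} and Lemma \ref{LmRed}. Under \eqref{QI}, the bound
\eqref{qTail} follows from \eqref{Tail}, and
$\Delta_q(\delta,n)\le C\sum_{|j|\le K}\Delta_p(2\delta,n+j)$ for large $n$. So (CD) for $p$ implies
mixing by (a). The rest of (b) follows from Lemma \ref{LmRed} and Proposition \ref{PrNec}.
\end{proof}

\section{Tools.}\label{ScTools}

\subsection{Expanding maps.}
We call $(f,\mu)$ an \emph{expanding map} if $\mu$ is mixing and there are a countable partition $\cZ$ of
$X$ (mod 0) and $\theta\in(0,1)$ such that one of the following holds.

\smallskip
\emph{Gibbs--Markov case} (\cite{AD}). Each $Z\in\cZ$ is mapped bijectively onto a union of elements of
$\cZ$, and $\inf_Z\mu(fZ)>0$. The metric is $d(x,y)=\theta^{s(x,y)}$, where $s(x,y)$ is the first $n\ge0$
such that $f^nx$ and $f^ny$ lie in different elements. The function $\log(d\mu/d\mu\circ f)$ is Lipschitz
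on the elements of $\cZ$, with a common constant.

\smallskip
\emph{AFU case} (\cite{Zw}). The space $X\subset[0,1]$ and the elements of $\cZ$ are intervals, and $d$ is
the usual distance. On each element $f$ is $C^2$, with $|f'|\ge1/\theta$ and $|f''|\le C|f'|^2$. There are
finitely many distinct images $fZ$. The density $h$ of $\mu$ has bounded variation and $\inf h>0$.
No Markov property is assumed.

\smallskip
A function $\psi$ is \emph{uniformly H\"older} if there are $C$ and $\beta\in(0,1]$ such that
$|\psi(x)-\psi(y)|\le Cd(fx,fy)^\beta$ whenever $x$ and $y$ are in the same element of $\cZ$.
If $\tau$ is uniformly H\"older, then so is $\log\tau$. We call $\tau$ \emph{irrational} if the equation
\begin{equation}\label{Cob}
e^{ib\tau}=\frac{v}{v\circ f},\qquad |v|=1,
\end{equation}
has no measurable solution for any real $b\ne0$. This is the multiplicative form of the definition in
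\cite{DN}, where it is also explained that irrationality is necessary for mixing.

In the rest of this section $f$ is an expanding map and $\log\tau$ is uniformly H\"older. Writing
$\tau_Z=1+\inf_Z\tau$, we then have
\begin{equation}\label{Roof}
\tau(x)\le C\tau_Z,\qquad|\tau(x)-\tau(y)|\le C\tau_Z\,d(fx,fy)^\beta\qquad(x,y\in Z\in\cZ).
\end{equation}

\subsection{Twisted transfer operators.}
Let $P_bv=P(e^{-ib\tau}v)$. We follow the spectral method of \cite{AD, ADSZ}, with generalized variation
as in \cite{Ke}. Details are included since our roofs need not have bounded variation or bounded
oscillation on the elements of $\cZ$.

\begin{lemma}\label{LmSpace}
Let $0<\eps<\alpha/8$. There is a Banach space $\cV$ containing the Lipschitz functions, with
$\|\cdot\|\ge\|\cdot\|_\infty$ and with unit ball relatively compact in $L^1$, such that the following holds.

{\rm(a)} For $b$ in any bounded set, $\|P_b^kv\|\le C\vartheta^k\|v\|+C\|v\|_1$ with some $C$ and
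$\vartheta<1$.

{\rm(b)} If $F:(0,\infty)\to\mathbb C$ is $1$-Lipschitz and $|F(a)|\le\min(1,a/y)$ for some $y>0$, then
$$\|P(F(\tau)v)\|\le Cy^{-\alpha+2\eps}\|v\|.$$
\end{lemma}

\begin{proof}
Let $\zeta=\beta\eps$. In the Gibbs--Markov case let $[v]$ be the $\zeta$-H\"older constant of $v$, and let
$L=P$. In the AFU case let $[v]=\sup\big(\sum_j|v(x_{j+1})-v(x_j)|^{1/\zeta}\big)^\zeta$, the supremum being
over increasing sequences, and let $L$ be the transfer operator of Lebesgue measure. Put
$\|v\|=\sup|v|+[v]$, minimized over the versions of $v$. Compactness is standard (approximation by functions
constant on cylinders, and Helly's theorem, respectively). In the AFU case $Pv=h^{-1}L(hv)$, and
multiplication by $h^{\pm1}$ is bounded on $\cV$. So it suffices to consider $L$.

Let $\cZ_k$ be the set of cylinders of length $k$. For $Z\in\cZ_k$ let $w_Z$ be the supremum over $Z$ of the
inverse Jacobian of $f^k$, and let $[v]_Z$ be the seminorm of $v\circ(f^k|_Z)^{-1}$ on $f^kZ$. By bounded
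distortion,
\begin{equation}\label{Branch}
\|L^k(1_Zv)\|\le Cw_Z\big(\sup\nolimits_Z|v|+[v]_Z\big),
\end{equation}
and $w_Z\le C\mu(Z)$ for $Z\in\cZ$. Moreover,
\begin{equation}\label{Weights}
\sup_k\sum_{Z\in\cZ_k}w_Z<\infty .
\end{equation}
In the Gibbs--Markov case this holds because $w_Z\le C\mu(Z)$ for all cylinders. In the AFU case we recall
the argument of \cite{Ry}. Each $f^N$ has finitely many images, so \eqref{Branch} for the ordinary
variation on $\reals$ gives
$$\sum_{Z\in\cZ_N}\operatorname{var}L^N(1_Zv)\le C\theta^N\operatorname{var}v+C_N\|v\|_1 .$$
Hence the numbers $V_k=\sum_{Z\in\cZ_k}\operatorname{var}L^k1_Z$ are finite, and
$V_{k+N}\le V_k/2+C_N$ for a suitable $N$. Since $w_Z\le\operatorname{var}L^k1_Z$, \eqref{Weights} follows.

(a) For $Z\in\cZ_k$ let $D_Z=\sum_{j<k}\tau_{Z_j}^\eps$, where $f^jZ\subset Z_j\in\cZ$. By \eqref{Roof} and
$|e^{iu}-1|\le2|u|^\eps$ we have $[e^{-ib\tau_k}]_Z\le CD_Z$. The weights $w_Z$ are submultiplicative and
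$\mu(\tau^{2\eps})<\infty$, so \eqref{Weights} gives $\sum_Zw_ZD_Z^2\le Ck^2$. It follows that
$$\sum_{Z\in\cZ_k}w_ZD_Z[v]_Z\le Ck^2\theta^{k\zeta}\|v\|.$$
Indeed, in the Gibbs--Markov case $[v]_Z\le\theta^{k\zeta}[v]$. In the AFU case we use H\"older's
inequality together with $\sum_Z[v]_Z^{1/\zeta}\le[v]^{1/\zeta}$ and $w_Z\le\theta^k$.

Let $\bar v_Z$ be the mean of $|v|$ on $Z$. As $\sup_Z|v|\le[v]_Z+\bar v_Z$, we get from \eqref{Branch}
$$\|L^k(e^{-ib\tau_k}v)\|\le Ck^2\theta^{k\zeta}\|v\|+C\sum_{Z\in\cZ_k}w_ZD_Z\bar v_Z .$$
Fix $k$ so that the first term is at most $\|v\|/4$. The series $\sum w_ZD_Z$ converges, so by separating
finitely many cylinders we bound the second term by $\|v\|/4+C\|v\|_1$. The twisted operators do not
increase the $L^1$ norm, and (a) follows by iteration.

(b) For $Z\in\cZ$ we have $s_Z:=\sup_Z|F(\tau)|\le C\min(1,\tau_Z/y)$. By \eqref{Roof},
$$s_Z+[F(\tau)]_Z\le Cs_Z^{1-\eps}\tau_Z^\eps\le Cy^{-\alpha+2\eps}\tau_Z^{\alpha-\eps}.$$
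Now sum \eqref{Branch} over $\cZ$ and use $\mu(\tau^{\alpha-\eps})<\infty$.
\end{proof}

By Hennion's theorem \cite{He}, part (a) and compactness imply that $P_b$ has essential spectral radius
less than one. Since $\mu$ is mixing, $P$ has a spectral gap, with leading projection $\Pi v=\mu(v)$.
By part (b), $\|P_b-P_{b'}\|\le C|b-b'|^{\alpha-2\eps}$ on bounded sets. So there is $b_0\in(0,1)$ such that
for $|b|\le b_0$ the operator $P_b$ has a simple leading eigenvalue $\lambda_b$ and, after increasing
$\vartheta<1$,
\begin{equation}\label{Pert}
\|P_b^k-\lambda_b^k\Pi\|\le C|b|^{\alpha-2\eps}|\lambda_b|^k+C\vartheta^k .
\end{equation}
If $v_b$ is the eigenfunction with $\mu(v_b)=1$, then
$$\lambda_b=\mu(e^{-ib\tau})+\mu\big((P_b-P)(v_b-1)\big)=\mu(e^{-ib\tau})+O(|b|^{3\alpha/2}).$$
The classical expansion of a characteristic function under \eqref{Tail} (\cite[\S2.6]{IL}) therefore
applies to $\lambda_b$:
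\begin{equation}\label{Eigen}
1-\lambda_b\sim\frac{\Gamma(1-\alpha)e^{\pm i\pi\alpha/2}}{\cN(1/|b|)}\qquad(b\to0\pm).
\end{equation}
Put $\Lambda_k(b)=\exp(-ck/\cN(1/|b|))$. If $c$ and $b_0$ are small, then for $|b|\le b_0$ and $k\ge0$
\begin{equation}\label{Decay}
|\lambda_b|^k+\|P_b^k\|\le C\Lambda_k(b),\qquad\int_{-b_0}^{b_0}\Lambda_k(b)\,db\le\frac{C}{\cR(k+1)},
\end{equation}
where the second estimate follows from Potter's bounds.

\subsection{Anticoncentration and local limit theorem.}

\begin{proposition}\label{PrLLT}
The bound \eqref{AC} holds. If $\tau$ is irrational, then \eqref{LLT} holds as well.
\end{proposition}

\begin{proof}
If $\phi(x)=\int\hat\phi(b)e^{-ibx}db$ with $\hat\phi\in C_c(\reals)$, then
\begin{equation}\label{Fourier}
P^k\big(v\,\phi(\tau_k-t)\big)=\int\hat\phi(b)e^{ibt}P_b^kv\,db .
\end{equation}
Fix a multiple $H$ of a Fej\'er kernel such that $H\ge1_{[0,1]}$ and $\hat H$ is supported in $[-b_0,b_0]$.
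Then \eqref{Decay} and \eqref{Fourier} with $\phi=H$ give \eqref{AC}, as in \cite[\S3.1]{DN}.

Given $\phi\in C_c(\reals)$ and $\eta>0$, convolution with a suitable Schwartz kernel gives $\phi_1$ with
$\hat\phi_1\in C_c(\reals)$ and $|\phi(x)-\phi_1(x)|\le\eta/(1+x^2)$. By \eqref{AC}, replacing $\phi$ by
$\phi_1$ changes both sides of \eqref{LLT} by $O(\eta)$. So we may use \eqref{Fourier}. With $N=\cN(t)$, the
left side of \eqref{LLT} becomes
$$\frac tN\int\hat\phi(b)e^{ibt}Q_bv\,db,\qquad Q_b=\sum_k\chi(k/N)P_b^k .$$

For $b\ne0$ the operator $I-P_b$ is invertible. Otherwise $P_bu=u$ for some $u\ne0$. Then $|u|\le P|u|$, so
$|u|$ is constant by ergodicity, say $|u|=1$. Now $\mu(e^{-ib\tau}u\cdot\bar u\circ f)=1$, and $u$ solves
\eqref{Cob}, a contradiction. By continuity, $(I-P_b)^{-1}$ is bounded on
$\operatorname{supp}\hat\phi\setminus(-b_0,b_0)$. Summing by parts $m$ times and using Lemma
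\ref{LmSpace}(a), we find $\|(I-P_b)^mQ_b\|\le C_mN^{1-m}$. Thus $|b|\ge b_0$ contributes $O(tN^{-m})$, which
tends to zero if $m>1/\alpha$.

For $|b|<b_0$ substitute $b=\xi/t$. By \eqref{Eigen},
$\lambda_{\xi/t}^k\to\exp(-y\Gamma(1-\alpha)(i\xi)^\alpha)$ when $k/N\to y$. For $k/N$ in the support of
$\chi$ we have $|\lambda_{\xi/t}|^k\le C\exp(-c|\xi|^{\alpha/2})$. By \eqref{Pert} and dominated convergence
the limit equals
$$\hat\phi(0)\mu(v)\int_0^\infty\chi(y)\int_\reals e^{i\xi-y\Gamma(1-\alpha)(i\xi)^\alpha}d\xi\,dy .$$
The inner integral is $2\pi y^{-1/\alpha}\rho(y^{-1/\alpha})$, and $2\pi\hat\phi(0)=\int\phi$.
\end{proof}

\section{Gibbs--Markov and AFU maps.}\label{ScExp}

\subsection{The results.}

\begin{theorem}\label{ThExp}
Let $f$ be an expanding map, and let $\tau$ be an irrational, uniformly H\"older roof satisfying
\eqref{Tail}. Then $g_t$ is mixing if and only if $p$ satisfies {\rm(CD)}.
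\end{theorem}

\begin{proof}
We have $P1_Z\le C\mu(Z)$ for $Z\in\cZ$, and the oscillation of $\tau$ on $Z$ is uniformly bounded. Summing
over the elements which meet $\{\lfloor\tau\rfloor=n\}$ gives \eqref{QI}. Now apply Proposition \ref{PrLLT}
and Theorem \ref{ThMain}(b).
\end{proof}

The same criterion holds for the operator renewal sequences $v\mapsto\sum_kP^k(v1_{\tau_k=n})$ studied in
\cite{MT1, Go}.

\begin{theorem}\label{ThDiscrete}
Let $f$ be an expanding map. Let $\tau$ be integer valued, constant on the elements of $\cZ$, and satisfy
\eqref{Tail}. Suppose that \eqref{Cob} has no solution for $b\notin2\pi\mathbb Z$. If $p$ satisfies
{\rm(CD)}, then for every Lipschitz $v$
$$\frac{n}{\cN(n)}\sum_kP^k(v1_{\tau_k=n})\to\hc\,\mu(v)\quad\text{in }L^\infty(\mu).$$
Otherwise the sequence $\frac{n}{\cN(n)}\sum_k\mu(\tau_k=n)$ has no limit.
\end{theorem}

\begin{proof}
For integer $t$, formula \eqref{Fourier} holds with $\phi=1_{\{0\}}$ and
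$\hat\phi=\frac1{2\pi}1_{[-\pi,\pi]}$. The proof of Proposition \ref{PrLLT} then gives \eqref{LLT} for this
$\phi$, with $\int\phi$ replaced by $1$. In particular \eqref{Lower} holds, and this is the only consequence
of \eqref{LLT} used in Proposition \ref{PrNec}. As before we have \eqref{AC} and \eqref{QI}. The terms
$k>\delta\cN(n)$ contribute $\hc_\delta\mu(v)+o(1)$, so Proposition \ref{PrSuff} gives the first claim.
If the limit in the second claim exists, then averaging over the integers in $[n,2n]$ as in Lemma
\ref{LmRed} gives \eqref{Neg}, and hence (CD).
\end{proof}

When the oscillation of $\tau$ on the elements of $\cZ$ is unbounded, the exact length of a long excursion
can be correlated with the next excursion. This produces a new critical exponent,
$$\alpha_*=\frac{\sqrt3-1}{2}=0.366\dots$$

\begin{theorem}\label{ThThreshold}
Consider expanding maps with irrational roofs such that $\log\tau$ is uniformly H\"older and \eqref{Doney}
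and \eqref{Tail} hold.

{\rm(a)} If $\alpha>\alpha_*$, then every such flow is mixing.

{\rm(b)} For each $\alpha\le\alpha_*$ there is such a flow which is not mixing. Its base is a Bernoulli
shift and its roof depends on two coordinates.
\end{theorem}

\subsection{Mixing: $\alpha>\alpha_*$}

\begin{proof}[Proof of Theorem \ref{ThThreshold}(a)]
By Proposition \ref{PrLLT} and Lemma \ref{LmRed} it suffices to check \eqref{Neg}. We weight the orbits by
their increments. This is a counterpart of differentiating the characteristic function, cf.\ \cite{MT3}.

Let $\bar\alpha=\min(2\alpha,1)$. Since $\alpha>\alpha_*$, we have $2\alpha^2+2\alpha>1$. So we can choose
$\sigma$, and then $\eps<\alpha/8$, with
\begin{equation}\label{Sigma}
0<\sigma<\bar\alpha,\qquad\sigma\alpha>1-\bar\alpha+7\eps .
\end{equation}
Let $\delta<1$, let $t$ be large, and put $M=\delta\cN(t)$, $w=t^\sigma$. For $W\in\{w,2w,4w,\dots\}$,
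$W\le t+1$, define
$$F_W(a)=\frac at\Big(1-\operatorname{dist}\big(a,[t+1-2W,t+1]\big)\Big)_+,\qquad
G_W(a)=\min\Big(\frac aW,2\Big),$$
and the operators $\bF_Wv=P_b(F_W(\tau)v)$, $\bG_Wv=P_b(G_W(\tau)v)$, where $|b|\le b_0$.
By \eqref{Doney} and \eqref{Tail},
\begin{equation}\label{FGmean}
\mu(F_W(\tau))\le\frac{CW}{t\cN(t)},\qquad\mu(G_W(\tau))\le\frac{C}{\cN(W)},
\end{equation}
and by Lemma \ref{LmSpace}(b),
\begin{equation}\label{FGnorm}
\|\bF_W\|\le Ct^{-\alpha+2\eps},\qquad\|\bG_W\|\le CW^{-\alpha+2\eps}\le Ct^{-\sigma\alpha+2\eps}.
\end{equation}

Suppose that $\tau_k\in[t,t+1]$, so that $1\le\sum_{j<k}\tau\circ f^j/t$. If $\tau\circ f^j\ge t+1-w$, the
$j$-th term equals $F_w(\tau\circ f^j)$. Otherwise $t+1-\tau\circ f^j\in[W,2W]$ for some $W$. Then the term
equals $F_W(\tau\circ f^j)$, and the other increments add up to a number in $[W/2,2W]$, whence
$\sum_{l\ne j}G_W(\tau\circ f^l)\ge\frac12$. With $H$ as in the proof of Proposition \ref{PrLLT}, we
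conclude that
$$\sum_{k\le M}\mu(\tau_k\in[t,t+1])\le\Sigma_0+2\sum_W\Sigma_W,$$
where
\begin{align*}
\Sigma_0&=\sum_{k\le M}\sum_{j<k}\mu\big(H(\tau_k-t)F_w(\tau\circ f^j)\big),\\
\Sigma_W&=\sum_{k\le M}\ \sum_{j,l<k,\ j\ne l}\mu\big(H(\tau_k-t)F_W(\tau\circ f^j)G_W(\tau\circ f^l)\big).
\end{align*}

\smallskip\noindent{\bf Step 1: Estimate of $\Sigma_0$.}
By Fourier inversion,
$$\Sigma_0\le C\sum_{j+l<M}\int_{-b_0}^{b_0}|\mu(P_b^lu_j)|\,db,\qquad u_j=\bF_wP_b^j1 .$$
Here $\|u_j\|\le C\Lambda_j$ and $\|u_j\|_1\le C\Lambda_jw/(t\cN(t))$. For $l\le\log^2t$ we use
$|\mu(P_b^lu_j)|\le\|u_j\|_1$. For larger $l$ we apply Lemma \ref{LmSpace}(a) to the first half of the $l$
iterates and \eqref{Decay} to the second half. Since $\vartheta^{l/2}\le t^{-2}$, this gives
$|\mu(P_b^lu_j)|\le C\Lambda_{j+l/2}\,w/(t\cN(t))$. Integrating with the help of \eqref{Decay},
$$\frac{t}{\cN(t)}\Sigma_0\le\frac{Cw}{\cN(t)^2}\Big(\log^2t+\sum_{1\le k\le M}\frac{k}{\cR(k)}\Big)
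\le t^{\sigma-\bar\alpha+o(1)}\to0 .$$

\smallskip\noindent{\bf Step 2: Estimate of $\Sigma_W$.}
The two marked increments cut the orbit into three blocks. All terms of $\Sigma_W$ are nonnegative, so we may
let the length of each block range over $[0,M]$. With $S=\sum_{k\le M}P_b^k$ we get
$$\Sigma_W\le C\int_{-b_0}^{b_0}\big(|\mu(S\bF_WS\bG_WS1)|+|\mu(S\bG_WS\bF_WS1)|\big)\,db .$$
Let $s=\sum_{k\le M}\lambda_b^k$ and $\fm=\min(M,\cN(1/|b|))$. By \eqref{Pert} and \eqref{Decay},
$$|s|+\|S\|\le C\fm,\qquad\|S-s\Pi\|\le C(1+\fm|b|^{\alpha-2\eps})\le Ct^{3\eps}.$$
Replace the three factors $S$ by $s\Pi$ one at a time. By \eqref{FGmean} and \eqref{FGnorm}, the integrand is
at most
$$C\fm^3\frac{W}{t\,\cN(t)\cN(W)}+C\fm^2\,t^{-\alpha-\sigma\alpha+7\eps}.$$
We have $\int\fm^2db\le t^{2\alpha-\bar\alpha+o(1)}$, and $\int\fm^3db\le CM^3/\cR(M)$ because $3\alpha>1$.
There are $O(\log t)$ values of $W$, and $\sum_WW/\cN(W)\le Ct/\cN(t)$. Hence
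$$\frac{t}{\cN(t)}\sum_W\Sigma_W\le\frac{C\,t\,M^3}{\cR(M)\cN(t)^3}
+t^{1-\bar\alpha-\sigma\alpha+7\eps+o(1)}.$$
By \eqref{Sigma} the right side tends to $C\delta^{3-1/\alpha}$. Letting $\delta\to0$ we obtain \eqref{Neg}.
\end{proof}

\subsection{Failure of mixing: $\alpha\le\alpha_*$}

\begin{proof}[Proof of Theorem \ref{ThThreshold}(b)]
Let $f$ be the shift on sequences $(x_0,x_1,\dots)$ of independent positive integers with
$\mu(x_0\ge n)=n^{-\alpha}$. Choose integers $t_m$ so that the numbers $w_m=t_m^{1/(1+\alpha)}$ satisfy
$w_1\ge3$, $4w_m\le t_m$ and $2t_m<w_{m+1}$. Put
$$E_m=\{x:\ t_m\le x_0\le2t_m,\ w_m\le x_1\le2w_m\},\qquad
\tau(x)=\begin{cases}t_m-x_1&\text{if }x\in E_m,\\ \sqrt2&\text{if }x_0=2,\\ x_0&\text{otherwise.}\end{cases}$$
Then $x_0/4\le\tau\le x_0$ and $\tau$ depends only on $(x_0,x_1)$, so $\log\tau$ is uniformly H\"older.

On $E_m$ both $\tau$ and $x_0$ lie in $[t_m/2,2t_m]$. These intervals are disjoint, and
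$\mu(E_m)\asymp t_m^{-\alpha}w_m^{-\alpha}=o(t_m^{-\alpha})$. Hence $\mu(\tau>t)\sim t^{-\alpha}$. The part of
$E_m$ where $\tau$ takes a given value has measure at most
$Ct_m^{-\alpha}w_m^{-1-\alpha}=Ct_m^{-1-\alpha}$, so \eqref{Doney} holds.

Suppose that $v$ solves \eqref{Cob}, so that $P_bv=v$. The operator $P_b^n$ does not increase the $L^1$ norm,
and it maps functions of $(x_0,\dots,x_n)$ to functions of $x_0$. Approximating $v$ in $L^1$, we see that it
depends only on $x_0$. On the sets $\{x_0=x_1=1\}$ and $\{x_0=x_1=2\}$, equation \eqref{Cob} now gives
$e^{ib}=e^{ib\sqrt2}=1$. Thus $b=0$, and $\tau$ is irrational.

For $x\in E_m$ we have $\tau(fx)=x_1$, and so $\tau_2(x)=t_m$. Therefore
$$\mu(\tau_2=t_m)\ge c\,t_m^{-\alpha-\alpha/(1+\alpha)}\ge c\,t_m^{\alpha-1},$$
where the last inequality is equivalent to $2\alpha^2+2\alpha\le1$. So \eqref{Neg} fails. By Proposition
\ref{PrLLT} and Lemma \ref{LmRed}, the flow is not mixing.
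\end{proof}

\section{Non-Markov intermittent maps.}\label{ScInt}

\subsection{The result.}
Let $0=\xi_0<\dots<\xi_\ell=1$ with $\ell\ge2$. Let $\tf$ be a map of $[0,1]$ whose restriction to each
$(\xi_{j-1},\xi_j)$ extends to a $C^2$ map $\tf_j:[\xi_{j-1},\xi_j]\to[0,1]$. We assume that
\begin{itemize}
\item $\tf_j(\xi_{j-1})=0$ for all $j$, and $\tf_1(\xi_1)=1$;
\item $\tf_j'(x)>1$ for $x\ne0$;
\item $\tf_1(x)-x$ is regularly varying at $0$ with index $1+r$, where $r>1$.
\end{itemize}
The values $\tf_j(\xi_j)$, $j\ge2$, are arbitrary. Examples are the map of \cite{LSV} and the maps
$x+cx^{1+r}\bmod1$ with any $c>0$.

Up to scaling, $\tf$ has a unique absolutely continuous $\sigma$-finite invariant measure $\tilde\mu$. Its
density $\tilde h$ has bounded variation and is bounded below on each $[\eps,1]$ (cf.\ \cite{Zw}; this also
follows from Step 1 below). Put
$$\varphi=\tf_1^{-1},\qquad y_n=\varphi^n(1),\qquad
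\kappa=\sum_{j=2}^\ell\frac{\tilde h(\xi_{j-1}+)}{\tf_j'(\xi_{j-1})}.$$
Let $\tilde\tau$ be H\"older on each $(\xi_{j-1},\xi_j)$, with any exponent, and let $\inf\tilde\tau>0$.
Denote the corresponding suspension by $(\tilde\Omega,\tilde\nu,\tilde g_t)$.

\begin{theorem}\label{ThInt}
Suppose that $\tilde\tau$ is irrational. Let $\cA=A\times[a_1,a_2]$ and $\cB$ be measurable subsets of
$\tilde\Omega$ lying over $[\eps,1]$ for some $\eps>0$, with $\tilde\mu(\partial A)=0$. Then
$$\lim_{t\to\infty}\kappa\,\tilde\tau(0+)^{1/r}\,t\,y_{\lfloor t\rfloor}\;\tilde\nu(\cA\cap\tilde g_{-t}\cB)
=\frac{\sin(\pi/r)}{\pi}\,\tilde\nu(\cA)\tilde\nu(\cB).$$
\end{theorem}

If $\tf_1(x)=x+cx^{1+r}$, then $y_n\sim(crn)^{-1/r}$, and the normalization is a multiple of $t^{1-1/r}$.

\subsection{The induced system.}

\begin{proof}[Proof of Theorem \ref{ThInt}]
Let $\alpha=1/r$ and $Y_n=(y_{n+1},y_n)$. The function $\Theta(x)=\int_x^{\xi_1}\frac{du}{\tf_1(u)-u}$ satisfies
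$\Theta(y_{n+1})-\Theta(y_n)\to1$, and $\Theta(x)\sim\frac{x}{r(\tf_1(x)-x)}$ by Karamata's theorem. Hence
$\Theta(y_n)\sim n$, the sequence $y_n$ is regularly varying with index $-\alpha$, and
\begin{equation}\label{Yn}
|Y_n|\sim\frac{y_n}{rn}.
\end{equation}
Choose $N\ge3$ with $y_{N-2}<\min(\eps,\min_j\tf_j(\xi_j))$. Let $f=\tf^R$ be the first return map to
$X=[y_N,1]$, and let $\tau=\sum_{l<R}\tilde\tau\circ\tf^l$.

\smallskip\noindent{\bf Step 1: $f$ is an expanding map.}
The partition $\cZ$ consists of $Y_1,\dots,Y_{N-1}$ and the intervals
$$Z_{j,0}=\tf_j^{-1}X,\qquad Z_{j,n}=\tf_j^{-1}Y_{N-1+n}\qquad(2\le j\le\ell,\ n\ge1).$$
For $n\ge1$ we have $R=n+1$ on $Z_{j,n}$ and $fZ_{j,n}=Y_{N-1}$. On the other elements $R=1$. So $f$ has
finitely many images, and $f'\ge\inf_X\tf'>1$. The intervals $\varphi^nY_{N-1}$ are disjoint, so the maps
$\varphi^n$ have uniformly bounded distortion on $Y_{N-1}$. It follows that on this interval
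$$|(\log(\varphi^n)')'|\le C\sum_{l<n}(\varphi^l)'\le C\sum_l|Y_{N-1+l}|\le C,$$
which gives $|f''|\le C|f'|^2$.

Any interval $J\subset X$ grows under $\tf$ until its image contains one of $\xi_1,\dots,\xi_{\ell-1}$ in its
interior. The next image contains $Y_n$ for all large $n$. Hence a branch of some iterate of $f$ maps a
subinterval of $J$ onto $Y_{N-1}$. Next, $fY_n=Y_{n-1}$ for $1\le n<N$, and $f$ maps subintervals of $Y_0$ onto
$Y_{N-1}$ and onto $Y_{N-2}$. This gives loops of coprime lengths $N$ and $N-1$. Consequently
$\inf_XL^n1_J>0$ for all large $n$, where $L$ is the transfer operator of Lebesgue measure.

By Rychlik's theorem \cite{Ry, Zw}, for some $m$ the absolutely continuous invariant probabilities of $f^m$
are the convex combinations of a finite nonempty family of mutually singular mixing measures with densities
of bounded variation. Each of these densities is bounded below on some interval, hence on $X$. So there is
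only one such measure $\mu$, and it is invariant and mixing for $f$. It equals $\tilde\mu|_X/\tilde\mu(X)$.

\smallskip\noindent{\bf Step 2: Properties of $\tau$.}
If $x$ and $y$ lie in one element of $\cZ$, then $|\tf^lx-\tf^ly|\le|fx-fy|$ for $l<R$. Thus
$|\tau(x)-\tau(y)|\le CR|fx-fy|^\beta$, where $\beta$ is the H\"older exponent of $\tilde\tau$. Since
$\tau\asymp R$, the function $\log\tau$ is uniformly H\"older. Next, $\tilde\mu(x\in X:R>n)\sim\kappa y_n$, and
$\tau/R\to\tilde\tau(0+)$ uniformly as $R\to\infty$. So \eqref{Tail} holds, with
\begin{equation}\label{IntTail}
\tilde\mu(X)\,\mu(\tau>t)\sim\kappa\,\tilde\tau(0+)^\alpha y_{\lfloor t\rfloor}.
\end{equation}
A solution $v$ of \eqref{Cob} on $X$ extends to $Y_N,Y_{N+1},\dots$ successively by the formula
$v=e^{ib\tilde\tau}\,v\circ\tf$, and the extension satisfies this formula on $X$ as well. Hence $\tau$ is
irrational (cf.\ \cite[Lemma 5.2]{DN}). By Proposition \ref{PrLLT}, \eqref{AC} and \eqref{LLT} hold.

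\smallskip\noindent{\bf Step 3: Estimate of $q$.}
For small $\beta$ the oscillation of $\tau$ on $Z_{j,n}$ can be unbounded, so we estimate $q$ directly. Let
$y\in Y_{N-1}$, and let $x_{j,n}\in Z_{j,n}$, $n\ge1$, be its preimages under $f$. Then
$$\tau(x_{j,n})=\tilde\tau(x_{j,n})+\sum_{l=1}^n\tilde\tau(\varphi^ly).$$
The first term is bounded, and the sum grows by at least $\inf\tilde\tau$ when $n$ grows by one. So for large
$m$ the number of preimages of $y$ with $\lfloor\tau\rfloor=m$ is bounded, and all of them have $n\asymp m$.
Using $P1_Z\le C\mu(Z)$, \eqref{Yn} and \eqref{IntTail}, we get
$$q(m)\le\frac{Cy_m}{m}\le\frac{C}{m\,\cN(m)}.$$
Therefore $q$ satisfies \eqref{qTail} and (CD). By Theorem \ref{ThMain}(a), the suspension $g_t$ of $f$ under
$\tau$ is mixing.

Finally, the map $(x,s)\mapsto\tilde g_s(x,0)$ semiconjugates $g_t$ to $\tilde g_t$ and sends
$\tilde\mu(X)\nu$ to $\tilde\nu$. Since $f$ is a first return map, a subset of $\tilde\Omega$ lying over $X$
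coincides with its preimage in $\Omega$. So \eqref{Mix} applies to $\cA$ and $\cB$, and \eqref{IntTail} gives
the stated constant.
\end{proof}

\end{document}
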